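\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\bc}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exponential return times for Gaussian signs]
{Exponential return times in a zero-entropy process of Gaussian signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grzegorek and Kupsa proved that a weakly mixing finite-valued process of
entropy zero can have exponential hitting and return times in the limit along
all the cylinders around almost every point. We give a short, self-contained
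proof of their theorem. The process consists of the signs of a stationary
Gaussian sequence whose covariances are the Fourier coefficients of a Riesz
product. A change of the coefficients gives a mixing example.
\end{abstract}
\maketitle

%------------------------------------------------------------------------
\section{Introduction}\label{sec:introduction}

In a stationary process which forgets its past, the suitably rescaled waiting
time for a long typical word is almost exponentially distributed. This is known
for Markov chains \cite{Pi91} and under various uniform mixing conditions
\cite{GS97,HSV99,AS11}. Apart from trivial cases, such conditions force the
entropy to be positive.

The exponential law itself does not. Downarowicz and Lacroix sketched a
zero-entropy example in the preprint \cite{DL06}, leaving the computation of
the limit law to the reader. Grzegorek and Kupsa \cite{GK12} gave a detailed
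proof for a weakly mixing process on three symbols. They obtain it by averaging
a non-stationary measure defined by a hierarchy of blocks over a rank-one
system. Their proof has to locate the occurrences of each word in this
hierarchy and to trace the dependences between them, and it derives weak mixing
from that of the rank-one factor. Related limit laws, for returns to small
balls in smooth systems instead of cylinders, were later obtained by Auer
\cite{Au23}.

We prove the main theorem of \cite{GK12} by means of a different process, which
is stationary from the outset and is specified by one covariance function. It
is the sequence of signs of a Gaussian sequence whose covariance vanishes
outside a very thin set of integers. Uncorrelated Gaussian variables are
independent, so a block of the process is exactly independent of the blocks at
all later positions outside a thin set. This gives both weak mixing and the
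exponential law. The few remaining correlations suffice to recover the present
symbol by a majority vote among certain future symbols, and so the entropy is
zero. Only textbook facts from probability and ergodic theory are used without
proof. Unlike \cite{GK12}, we do not describe the exceptional null set
explicitly. On the other hand, our process has only two symbols and can be made
mixing.

The theorem is stated in Section \ref{sec:preliminaries}. Section
\ref{sec:process} introduces the process and shows that its entropy is zero.
Section \ref{sec:dependency} contains two estimates on the dependence between
blocks; the first of them yields weak mixing. In Section \ref{sec:exponential}
we deduce the limit law. The appendix, which is not needed for the main
theorem, describes the mixing variant.

%------------------------------------------------------------------------
\section*{Acknowledgments}

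Several ideas used here are due to others. Zero entropy produced by sparse
long-range dependences is the principle behind \cite{GK12}, whose authors
attribute the idea of their construction to Downarowicz. The passage from the
closeness of hitting and return times to the exponential law, also used in
\cite{GK12}, and the recursion in Lemma \ref{lem:geometric} come from Hirata,
Saussol and Vaienti \cite{HSV99}. The two terms of our error bound are modelled
on those of the Chen--Stein method for dependency neighbourhoods \cite{AGG89}.
The products in Section \ref{sec:process} were introduced by Riesz \cite{Ri18}.
It is classical that Gaussian systems with singular spectral measure have
entropy zero, see \cite{dlR93}; in our case we check the entropy directly.

%------------------------------------------------------------------------
\section{Preliminaries and the main theorem}\label{sec:preliminaries}

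Put $\NN=\{0,1,2,\ldots\}$ and $A=\{-1,1\}$. We write $\bc$ for the product
$\sigma$-field on $A^\NN$ and $T$ for the left shift. A \emph{process} is a
system $(A^\NN,\bc,T,\mu)$ in which $\mu$ is the law of a stationary $A$-valued
sequence $(X_i)_{i\in\NN}$. Its entropy is
$$h(\mu)=H(X_0\mid X_1,X_2,\ldots).$$
It is \emph{weakly mixing} if for all $B,C\in\bc$
\begin{equation}\label{eq:wm}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N
\left|\mu(B\cap T^{-j}C)-\mu(B)\mu(C)\right|=0.
\end{equation}

For $x\in A^\NN$ and $n\geq1$, let $x\cut{n}=x_0\ldots x_{n-1}$. The cylinder
of a word $u\in A^n$ is $[u]=\{x:\;x\cut{n}=u\}$. Every measurable set can be
approximated by finite unions of cylinders, so it is enough to verify
\eqref{eq:wm} for pairs of cylinders of equal length.

If $\mu(B)>0$, we put $\mu_B(C)=\mu(B\cap C)/\mu(B)$ and
$$\tau_B(y)=\inf\{j\geq1:\;T^jy\in B\},\qquad y\in A^\NN.$$
This is the \emph{hitting time} under $\mu$ and the \emph{return time} under
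$\mu_B$. With $B=[x\cut{n}]$, the distribution functions of the rescaled times
are
$$F_{x,n}(t)=\mu\{\mu(B)\tau_B\leq t\},\qquad
\tilde F_{x,n}(t)=\mu_B\{\mu(B)\tau_B\leq t\}.$$
For almost every $x$ they are defined for all $n$.

\begin{thm}[Grzegorek and Kupsa]\label{thm:main}
There is a weakly mixing process $(A^\NN,\bc,T,\mu)$ of entropy zero such that,
for $\mu$-almost every $x$ and every $t\geq0$,
$$\lim_{n\to\infty}F_{x,n}(t)=\lim_{n\to\infty}\tilde F_{x,n}(t)=1-e^{-t}.$$
\end{thm}

We will use two basic properties of Gaussian variables. First, every real, even,
positive semidefinite function on $\ZZ$ is the covariance function of a
stationary centered Gaussian sequence. Second, subfamilies of a jointly Gaussian
family are mutually independent as soon as any two variables taken from
different subfamilies are uncorrelated.

%------------------------------------------------------------------------
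\section{Construction of the process}\label{sec:process}

\subsection{A thin set of integers}
Let $q_k=3^{3^k}$ for $k\geq1$. Let $S$ be the set of all sums
$\sum_k\eps_kq_k$ with digits $\eps_k\in\{-1,0,1\}$, only finitely many of them
non-zero. Note that $0\in S$ and $S=-S$.

\begin{lem}\label{lem:thin}
The digits of an element of $S$ are unique. Among any $L\geq1$ consecutive
integers, at most $1+\log_3L$ belong to $S$.
\end{lem}

\begin{proof}
Take two distinct digit sequences and let $k$ be the last index at which they
differ. Since $\sum_{i<k}q_i<q_k/3$, the distance between their sums is at least
$$q_k-2\sum_{i<k}q_i>q_k/3.$$
This proves uniqueness. If both sums lie among the given $L$ integers, then
$q_k<3L$, that is, $3^k<1+\log_3L$. Let $K\geq0$ be the largest integer with
$3^K\leq1+\log_3L$. The elements of $S$ among the given integers can differ only
in their first $K$ digits, so there are at most $3^K$ of them.
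\end{proof}

\subsection{The Gaussian sequence and its signs}
Define an even function $\rho$ on $\ZZ$ by
$$\rho(j)=
\begin{cases}
2^{-\sum_k|\eps_k|},&\text{if }j=\sum_k\eps_kq_k\in S,\\
0,&\text{if }j\notin S.
\end{cases}$$
In particular,
\begin{equation}\label{eq:rho}
\rho(0)=1,\qquad 0\leq\rho(j)\leq\tfrac12\ \text{ for }j\neq0,\qquad
\rho(j)=0\ \text{ for }j\notin S.
\end{equation}
Consider the non-negative trigonometric polynomials
$$R_K(\theta)=\prod_{k=1}^K(1+\cos q_k\theta)
=\prod_{k=1}^K\left(1+\tfrac12e^{\mathrm iq_k\theta}
+\tfrac12e^{-\mathrm iq_k\theta}\right).$$
By the uniqueness of digits, the $j$-th Fourier coefficient of $R_K$ equals
$\rho(j)$ once $K$ is large enough. Hence, for any finite real sequence $(z_a)$,
$$\sum_{a,b}z_az_b\,\rho(a-b)=\lim_{K\to\infty}\frac1{2\pi}\int_0^{2\pi}
\Big|\sum_az_ae^{\mathrm ia\theta}\Big|^2R_K(\theta)\,d\theta\geq0.$$
Thus there is a stationary centered Gaussian sequence $(G_i)_{i\in\NN}$ with
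$\EE\,G_aG_b=\rho(a-b)$. We define $\mu$ to be the law of the sequence
$$X_i=\sgn G_i,\qquad i\in\NN,$$
which almost surely takes its values in $A$.

\begin{pro}\label{pro:entropy}
We have $h(\mu)=0$.
\end{pro}

\begin{proof}
Put $Z_k=G_{q_k}-G_0/2$. Since $\rho(q_k)=1/2$, and $\rho(q_k-q_l)=1/4$ for
$k\neq l$, we get
$$\EE\,Z_kG_0=0,\qquad \EE\,Z_k^2=\tfrac34,\qquad
\EE\,Z_kZ_l=\tfrac14-\tfrac14-\tfrac14+\tfrac14=0.$$
So $G_0,Z_1,Z_2,\ldots$ are independent, and the $Z_k$ have the same centered
normal law. Conditionally on $G_0=g\neq0$, the symbols $X_{q_k}=\sgn(g/2+Z_k)$
are therefore independent and identically distributed, and their mean is
non-zero and has the sign of $g$. By the strong law of large numbers,
$$X_0=\sgn\Big(\lim_{K\to\infty}\frac1K\sum_{k=1}^KX_{q_k}\Big)
\qquad\text{almost surely}.$$
Hence $H(X_0\mid X_1,X_2,\ldots)=0$.
\end{proof}

%------------------------------------------------------------------------
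\section{Dependency analysis}\label{sec:dependency}

In this section and the next one, we need no property of $\rho$ beyond
\eqref{eq:rho}. For $n\geq1$, put
$$S_n=\{j\geq1:\;|j-s|<n\text{ for some }s\in S\}.$$

\begin{lem}\label{lem:independence}
Every cylinder $[u]$, $u\in A^n$, is independent of the $\sigma$-field generated
by all the sets $T^{-j}[v]$ with $v\in A^n$, $j\geq1$, $j\notin S_n$. Moreover,
for $N\geq1$,
\begin{equation}\label{eq:count}
\#(S_n\cap[1,N])\leq2n\big(1+\log_3(N+2n)\big).
\end{equation}
\end{lem}

\begin{proof}
If $j\geq1$, $j\notin S_n$ and $0\leq a,b<n$, then $j+b-a\notin S$, so $G_a$ and
$G_{j+b}$ are uncorrelated. Thus the vector $(G_0,\ldots,G_{n-1})$ is
independent of the family of all these variables $G_{j+b}$, which gives the
first claim.

An element $s\in S$ contributes fewer than $2n$ points to $S_n\cap[1,N]$, and it
contributes none unless $-n<s\leq N+n$. So \eqref{eq:count} follows from
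Lemma \ref{lem:thin}.
\end{proof}

\begin{cor}\label{cor:wm}
The process is weakly mixing.
\end{cor}

\begin{proof}
For two cylinders of length $n$, the terms in \eqref{eq:wm} vanish unless
$j\in S_n$. By \eqref{eq:count}, the set $S_n$ has density zero.
\end{proof}

To handle the positions in $S_n$, we show that a long block is unlikely to be
repeated at any prescribed position. Put
$$\delta_n=(2/3)^{n/(3+3\log_3n)},\qquad n\geq1.$$
This sequence tends to zero faster than any negative power of $n$.

\begin{lem}\label{lem:repetition}
For all $n,j\geq1$,
$$\sum_{u\in A^n}\mu([u]\cap T^{-j}[u])\leq\delta_n,\qquad
\max_{u\in A^n}\mu([u])\leq\delta_n.$$
\end{lem}

\begin{proof}
We select a subset $I$ of $\{0,\ldots,n-1\}$ greedily. As long as some index $i$
remains, we put it into $I$ and remove all the indices $i'$ with
$$i'-i\in S\cup(S+j)\cup(S-j),$$
including $i$ itself. By Lemma \ref{lem:thin}, each step removes at most
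$3+3\log_3n$ indices. Hence $(2/3)^{\#I}\leq\delta_n$. For distinct $i,i'\in I$,
the function $\rho$ vanishes at $i'-i$ and at $i'-i\pm j$. The pairs
$(G_i,G_{i+j})$, $i\in I$, are therefore mutually independent.

Each pair is distributed as the scalar products of a standard Gaussian vector in
the plane with two unit vectors at the angle $\alpha=\arccos\rho(j)\geq\pi/3$.
By rotational symmetry, its two signs differ with probability
$\alpha/\pi\geq1/3$. The sum in the lemma is the probability that $X_i=X_{i+j}$
for all $0\leq i<n$, so it is at most $(2/3)^{\#I}$. Also, the symbols $X_i$,
$i\in I$, are independent and uniform on $A$, so $\mu([u])\leq2^{-\#I}$ for
every $u\in A^n$.
\end{proof}

%------------------------------------------------------------------------
\section{Exponential law for hitting and return times}\label{sec:exponential}

It will suffice to follow a word of length $n$ up to time $9^n$. Let
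$D_n=S_n\cap[1,9^n]$. Since $9^n+2n\leq3^{2n+1}$, inequality \eqref{eq:count}
gives
\begin{equation}\label{eq:D}
\#D_n\leq2n(2n+2)\leq8n^2.
\end{equation}
For $u\in A^n$ with $\mu([u])>0$, put
$$V(u)=\bigcup_{j\in D_n}T^{-j}[u],\qquad
\eta(u)=\mu_{[u]}(V(u))+\mu(V(u)).$$

\begin{lem}\label{lem:geometric}
Let $u\in A^n$, $B=[u]$ and $p=\mu(B)>0$. For every integer $m$ with
$0\leq m\leq9^n$,
\begin{align}
\left|\mu_B\{\tau_B>m\}-\mu\{\tau_B>m\}\right|&\leq\eta(u),\label{eq:close}\\
\left|\mu\{\tau_B>m\}-(1-p)^m\right|&\leq\eta(u).\label{eq:geometric}
\end{align}
\end{lem}

\begin{proof}
Let $W$ be the set of points $y$ such that $T^jy\notin B$ for all
$j\in\{1,\ldots,m\}\setminus D_n$. By Lemma \ref{lem:independence},
$\mu_B(W)=\mu(W)$. Since
$$W\setminus V(u)\subseteq\{\tau_B>m\}\subseteq W,$$
both probabilities in \eqref{eq:close} lie between $\mu(W)-\eta(u)$ and
$\mu(W)$. This proves \eqref{eq:close}.

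Write $f_m=\mu\{\tau_B>m\}$. We prove \eqref{eq:geometric} by induction on $m$,
starting from $f_0=1$. As $\{\tau_B>m+1\}=T^{-1}(\{\tau_B>m\}\setminus B)$,
stationarity gives
$$f_{m+1}=f_m-p\,\mu_B\{\tau_B>m\}.$$
If $m<9^n$, then \eqref{eq:close} yields $|f_{m+1}-(1-p)f_m|\leq p\,\eta(u)$.
With the inductive hypothesis, we get
\[
|f_{m+1}-(1-p)^{m+1}|\leq p\,\eta(u)+(1-p)\,\eta(u)=\eta(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:entropy} and Corollary \ref{cor:wm}, only the limit law
remains to be proved. Lemma \ref{lem:repetition} and \eqref{eq:D} give
$$\int\eta(x\cut{n})\,d\mu(x)\leq\sum_{j\in D_n}\sum_{u\in A^n}
\Big(\mu([u]\cap T^{-j}[u])+\mu([u])^2\Big)\leq16n^2\delta_n.$$
These bounds are summable in $n$, so $\eta(x\cut{n})\to0$ for almost every $x$.

Put $p_n=\mu([x\cut{n}])$. There are $2^n$ words of length $n$, so the set of
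points $x$ with $p_n<3^{-n}$ has measure at most $(2/3)^n$. By the
Borel--Cantelli lemma, almost every $x$ satisfies $p_n\geq3^{-n}$ for all large
$n$.

Fix a point $x$ with both properties. Let $t\geq0$ and
$m_n=\lfloor t/p_n\rfloor$. For large $n$ we have $m_n\leq3^nt\leq9^n$, and
Lemma \ref{lem:geometric} gives
\begin{align*}
|1-F_{x,n}(t)-(1-p_n)^{m_n}|&\leq\eta(x\cut{n}),\\
|1-\tilde F_{x,n}(t)-(1-p_n)^{m_n}|&\leq2\eta(x\cut{n}).
\end{align*}
Finally, $p_n\leq\delta_n\to0$ by Lemma \ref{lem:repetition}, and therefore
$(1-p_n)^{m_n}\to e^{-t}$.
\end{proof}

%------------------------------------------------------------------------
\section*{Appendix. A mixing variant}

A process is \emph{mixing} if $\mu(B\cap T^{-j}C)\to\mu(B)\mu(C)$ as
$j\to\infty$, for all $B,C\in\bc$. Again it is enough to consider cylinders of
equal length.

\begin{pro}
The process in Theorem \ref{thm:main} can be chosen to be mixing.
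\end{pro}

\begin{proof}
Divide the positive integers into consecutive finite intervals $J_1,J_2,\ldots$,
whose lengths are odd and will be fixed below. Put $c_k=1/(2r)$ for $k\in J_r$,
and redefine $\rho$ on $S$ by
$$\rho\Big(\sum_k\eps_kq_k\Big)=\prod_kc_k^{|\eps_k|}.$$
The non-negative products $\prod_{k\leq K}(1+2c_k\cos q_k\theta)$ show that
$\rho$ is positive semidefinite, so we may define $G_i$, $X_i$ and $\mu$ as
before. Condition \eqref{eq:rho} still holds. Hence Sections
\ref{sec:dependency} and \ref{sec:exponential} give the limit law with no change.

The computation in Proposition \ref{pro:entropy} shows that the variables
$G_{q_k}-G_0/(2r)$, $k\in J_r$, are independent of each other and of $G_0$, and
have variance $1-1/(4r^2)$. So the probability that $X_0$ differs from
$\sgn\sum_{k\in J_r}X_{q_k}$ depends only on $r$ and $\#J_r$. By the law of
large numbers, applied conditionally on $G_0$, it tends to zero when $r$ is
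fixed and $\#J_r\to\infty$. Choose $\#J_r$ so that this probability is below
$2^{-r}$. By the Borel--Cantelli lemma, $X_0$ is then almost surely a function
of $X_1,X_2,\ldots$, and $h(\mu)=0$.

If $j\in S\setminus\{0\}$ has its last non-zero digit at the index $k$, then
$\rho(j)\leq c_k$. Thus $\rho(j)\to0$ as $j\to\infty$. Consequently, the
Gaussian vector $(G_0,\ldots,G_{n-1},G_j,\ldots,G_{j+n-1})$ converges in
distribution to a pair of independent copies of $(G_0,\ldots,G_{n-1})$. The
limit law gives measure zero to the coordinate hyperplanes, so the probability
of each orthant converges. This means that
$\mu([u]\cap T^{-j}[v])\to\mu([u])\mu([v])$ for all $u,v\in A^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS11}
M.~Abadi and B.~Saussol, \emph{Hitting and returning to rare events for all
alpha-mixing processes}, Stochastic Process. Appl. \textbf{121} (2011),
314--323; arXiv:1003.4856.

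\bibitem{AGG89}
R.~Arratia, L.~Goldstein and L.~Gordon, \emph{Two moments suffice for Poisson
approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

\bibitem{Au23}
M.~Auer, \emph{Poisson limit theorems for systems with product structure},
arXiv:2301.09736 (2023).

\bibitem{DL06}
T.~Downarowicz and Y.~Lacroix, \emph{The law of series}, preprint version,
arXiv:math/0601166 (2006).

\bibitem{GS97}
A.~Galves and B.~Schmitt, \emph{Inequalities for hitting times in mixing
dynamical systems}, Random Comput. Dynam. \textbf{5} (1997), 337--347.

\bibitem{GK12}
P.~Grzegorek and M.~Kupsa, \emph{Exponential return times in a zero-entropy
process}, Commun. Pure Appl. Anal. \textbf{11} (2012), 1361--1383;
arXiv:1101.1828.

\bibitem{HSV99}
M.~Hirata, B.~Saussol and S.~Vaienti, \emph{Statistics of return times: a
general framework and new applications}, Comm. Math. Phys. \textbf{206} (1999),
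33--55.

\bibitem{Pi91}
B.~Pitskel, \emph{Poisson limit law for Markov chains}, Ergodic Theory Dynam.
Systems \textbf{11} (1991), 501--513.

\bibitem{Ri18}
F.~Riesz, \emph{\"Uber die Fourierkoeffizienten einer stetigen Funktion von
beschr\"ankter Schwankung}, Math. Z. \textbf{2} (1918), 312--315.

\bibitem{dlR93}
T.~de la Rue, \emph{Entropie d'un syst\`eme dynamique gaussien: cas d'une action
de $\ZZ^d$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993),
191--194.

\end{thebibliography}

\end{document}
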